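\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathfrak B}
\newcommand{\X}{\mathbf X}
\newcommand{\g}{\mathbf g}
\newcommand{\m}{\mathbf m}
\newcommand{\mm}{\mathfrak m}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sd}{sd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{A Short Proof of Bufetov's Limit Theorems\\ for Translation Flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without symbolic coding, of Bufetov's asymptotic expansion for ergodic integrals of translation flows (Theorem~\ref{approx}) and of his limit theorem (Theorem~\ref{limit}). It applies to all weakly Lipschitz functions and to every ergodic invariant probability measure of the Teichm\"uller flow.
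\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Outline of the main results.}

A.~Bufetov \cite{Bu0,Bu}, extending work of A.~Zorich \cite{Z} and G.~Forni \cite{F}, proved that the ergodic integrals of a typical translation flow agree, up to a subpolynomial error, with a H\"older cocycle from a finite-dimensional space. He deduced a limit theorem for these integrals. His proof rests on Rauzy--Veech induction and a calculus of finitely-additive measures on Markov compacta or Markovian sequences of partitions. K.~Fr\k{a}czek and C.~Ulcigrai \cite{FU} (see also \cite{FK}) gave another proof of the expansion, for smooth functions and almost all locally Hamiltonian flows. They use a Diophantine condition on interval exchanges and correction operators in the manner of S.~Marmi, P.~Moussa and J.-C.~Yoccoz \cite{MMY}.

Our proof starts from the following observation. A bounded function $f$ is weakly Lipschitz when the integrals of $f\,dy$ around rectangles are uniformly bounded. This says that $f\,dy$ is \emph{closed up to a bounded defect}, and the Teichm\"uller flow does not change the defect. On any one surface, such a form differs from a harmonic form by an exact term and a bounded term (Lemma~\ref{main}). This is linear algebra on a single tiling of the surface by rectangles. We apply the lemma whenever the Teichm\"uller orbit returns to a fixed compact set, and add up the differences. Summing over the past constructs the H\"older cocycles. Summing over the future proves the expansion, and the formula for its coefficients follows from the expansion itself.

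Tilings at different times are never compared, so no induction algorithm, Markov property or decomposition of orbits into towers is needed. Nor do we use Sobolev spaces of currents, minimality, unique ergodicity, or any information on the Lyapunov spectrum. The tools are the existence of harmonic representatives and the ergodic theorems of Birkhoff and Oseledets.

Several ingredients have known sources. Splitting closed objects into harmonic and exact parts along a Teichm\"uller orbit, and bounding the exact part by a Poincar\'e inequality, is Forni's method \cite{F}; see \cite{F20} and \cite{FGL} for cohomological treatments of the pseudo-Anosov case. The series (\ref{series}) is the correction of an almost equivariant sequence used in \cite[Lemma 2.3]{Bu0} and \cite{MMY}. H\"older functionals are obtained as renormalized limits by Bufetov and Forni \cite{BF} for horocycle flows, and the limit shapes of \cite{MMY2} are closely related. The comparison of normalized random variables in Section~\ref{prooflimit} is Bufetov's. The word ``defect'' is borrowed from the theory of quasimorphisms.

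The constants in the two theorems are printed in \cite{Bu0} with more uniformity than is true. We state the correct dependence, explain it in Section~\ref{constants}, and give counterexamples to the printed one in the Appendix.

\subsection{H\"older cocycles over translation flows.}

Let $\X=(M,\omega)$ be an abelian differential on a compact surface of genus at least two. Write $\omega=dx+i\,dy$, and suppose that the area $\m=dx\wedge dy$ has total mass one. The vertical and horizontal flows are denoted $h_t^+$ and $h_t^-$. Formulas involving an orbit arc are asserted whenever the arc is defined. An \emph{admissible rectangle} is a closed embedded rectangle with horizontal and vertical sides that contains no zero of $\omega$.

The space $\BB^+$ consists of the real functions $\Phi^+(p,t)$ with three properties:
\begin{enumerate}
\item $\Phi^+(p,t+t')=\Phi^+(p,t)+\Phi^+(h_t^+p,t')$;
\item for some $\theta>0$ and all small $|t|$, we have $\sup_p|\Phi^+(p,t)|\le |t|^\theta$;
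\item $\Phi^+$ takes equal values on the vertical sides of any admissible rectangle.
\end{enumerate}
Here $\Phi^+(p,t)$ is viewed as the value of $\Phi^+$ on the arc from $p$ to $h_t^+p$. By continuity it is also defined on arcs ending at zeros. Exchanging the two directions gives the space $\BB^-$. For instance, $dy\in\BB^+$ and $dx\in\BB^-$.

Partition $M$ into finitely many rectangles $R_j$ without zeros in their interiors. Let $I_j$ and $J_j$ be a horizontal and a vertical arc crossing the interior of $R_j$, both positively oriented. The two spaces are paired by
\begin{equation}\label{pairing}
\langle\Phi^+,\Phi^-\rangle=\sum_j\Phi^+(J_j)\,\Phi^-(I_j).
\end{equation}

\subsection{Characterization of cocycles.}

Let $\HH$ be a connected component of a stratum of area one abelian differentials. The Teichm\"uller flow $\g_s$ replaces $\omega$ by $e^sdx+ie^{-s}dy$. We regard all the surfaces $\g_s\X$ as structures on the same $M$, so that the Kontsevich--Zorich cocycle is the identity map of $H^1(M,\R)$, measured in varying norms. Let $\|c\|_s$ be the Hodge norm of a class $c$ on $\g_s\X$. It is the least $L^2$-norm of a closed form in the class, whence
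\begin{equation}\label{hodge}
\|c\|_t\le e^{|t-s|}\|c\|_s .
\end{equation}

Throughout, $\Prob$ is an ergodic $\g_s$-invariant probability measure on $\HH$. (In the presence of automorphisms one passes, as usual, to a finite cover.) We write
$$A_s\lesssim B_s$$
if for every $\eps>0$ there is a finite measurable function $C_\eps(\X)$ such that, for almost every $\X$, we have $A_s\le C_\eps(\X)e^{\eps|s|}B_s$ for all $s$ under consideration. The function $C_\eps$ never depends on the classes, cochains or functions being estimated. The same notation is used with an integer $n$ in place of $s$.

By (\ref{hodge}), the two-sided Oseledets theorem applies (see \cite{BP}). It gives finitely many exponents $\lambda$ and a measurable invariant splitting $H^1(M,\R)=\bigoplus E(\lambda)$ such that every class $c=\sum c_\lambda$ satisfies
\begin{equation}\label{oseledets}
\|c\|_s\lesssim\sum_\lambda e^{\lambda s}\|c_\lambda\|_0\lesssim\|c\|_s,\qquad s\in\R .
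\end{equation}
Let $E^u$ and $E^s$ be the sums of the spaces $E(\lambda)$ with $\lambda>0$ and with $\lambda<0$. The positive exponents are denoted $1=\theta_1>\dots>\theta_l$, and we put $\theta_{l+1}=0$. Zero exponents and multiplicities are allowed. Note that $[dy]\in E(1)$ and $[dx]\in E(-1)$.

A cocycle can be evaluated on closed curves made of horizontal and vertical arcs. As in A.~Katok's work \cite{K}, this defines a cohomology class $[\Phi^\pm]$; see Section~\ref{mainsec}.

\begin{proposition}\label{char}
For almost every $\X$, taking the cohomology class gives isomorphisms $\BB^+\to E^u$ and $\BB^-\to E^s$. The pairing (\ref{pairing}) equals $\int_M[\Phi^-]\wedge[\Phi^+]$ and is nondegenerate.
\end{proposition}

We denote by $\Phi_v\in\BB^+$ the cocycle with class $v\in E^u$.

\subsection{Approximation of weakly Lipschitz functions.}

For a bounded Borel function $f$ on $M$, let $C_f$ be the supremum, over admissible rectangles, of the absolute difference between the integrals of $f$ along the two vertical sides. We call $f$ \emph{weakly Lipschitz}, and write $f\in Lip_w^+(\X)$, if
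$$\|f\|=\sup|f|+C_f<\infty .$$
Allowing immersed rectangles would leave $\BB^\pm$ unchanged and could only increase $\|f\|$, so our theorems cover that convention too.

For $\Phi^-\in\BB^-$, the integral of $f$ against the finitely-additive measure $m_{\Phi^-}=dy\times\Phi^-$ is the limit of Riemann sums
\begin{equation}\label{riemann}
\int_M f\,dm_{\Phi^-}=\lim\sum_j\Big(\int_{J_j}f\,dy\Big)\Phi^-(I_j).
\end{equation}
The limit is taken over any sequence of partitions into a bounded number of rectangles whose widths tend to zero. The sums in \cite[\S2.1.2]{Bu0} are of this kind, the $R_j$ being the Rauzy--Veech rectangles. Define $\Phi_f^+\in\BB^+$ by
\begin{equation}\label{phif}
\langle\Phi_f^+,\Phi^-\rangle=\int_Mf\,dm_{\Phi^-}\qquad\text{for all }\Phi^-\in\BB^- .
\end{equation}

\begin{theorem}\label{approx}
For every $\eps>0$ there is a finite measurable function $C_\eps$ on $\HH$ with the following property. For $\Prob$-almost every $\X$ and every $f\in Lip_w^+(\X)$, the limits (\ref{riemann}) exist, and for all $p\in M$ and $T>0$ we have
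$$
\left|\int_0^Tf(h_t^+p)\,dt-\Phi_f^+(p,T)\right|\le C_\eps(\X)\,\|f\|\,(1+T^\eps).
$$
\end{theorem}

\subsection{The limit theorem.}

Write $\sd$ for the standard deviation with respect to $\m$. Take $f\in Lip_w^+(\X)$ with zero average and $\Phi_f^+\ne0$. Let $\mm[f,s]$ be the law on $C[0,1]$ of the process $\xi_s/\sd\xi_s(1)$, where
$$
\xi_s(\tau)=\int_0^{\tau e^s}f(h_t^+p)\,dt,\qquad \tau\in[0,1],
$$
and $p$ has distribution $\m$. For $v\in E^u\setminus\R[dy]$ put $\sigma_v(T)=\sd\Phi_v(\cdot,T)$; we shall see that $\sigma_v(T)>0$ for $T>0$. Let $\DD(\X,v)$ be the law of the process $\Phi_v(p,\tau)/\sigma_v(1)$. It does not change when $v$ is multiplied by a positive number.

Let $i=i(f)$ be the least index for which $[\Phi_f^+]$ has a nonzero component in $E(\theta_i)$, and let $w_f$ be that component. In the notation of \cite{Bu0}, the measure $\DD(\g_s\X,w_f)$ is $\DD_i^+(\g_s^{\mathbf S^{(i)}}(\X,v_f))$, where $v_f=w_f/\|w_f\|_0$.

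Let $d$ be either the L\'evy--Prohorov or the Kantorovich--Rubinstein metric. As in \cite{Bu0}, the latter is defined by $1$-Lipschitz test functions bounded by $1$, so that $d\le2$.

\begin{theorem}\label{limit}
For every $\eps>0$ there is a finite measurable function $C_\eps$ on $\HH$ with the following property. For $\Prob$-almost every $\X$ and every $f\in Lip_w^+(\X)$ with zero average and $\Phi_f^+\neq0$, we have
$$
d\big(\mm[f,s],\DD(\g_s\X,w_f)\big)\le C_\eps(\X)\,\frac{\|f\|}{\|w_f\|_0}\,e^{-(\theta_i-\theta_{i+1}-\eps)s},\qquad i=i(f),
$$
for all $s\ge0$ with $\sd\xi_s(1)\ne0$. The same bound holds for $|\sd\xi_s(1)/\sigma_{w_f}(e^s)-1|$ for all $s\geq 0$; in particular, $\sd\xi_s(1)\ne0$ for large $s$.
\end{theorem}

Thus every $a<\min_i(\theta_i-\theta_{i+1})$ is a rate of convergence that depends only on $\Prob$.

\subsection{The constants.}\label{constants}

Theorem 1 of \cite{Bu0,Bu} is printed with a constant $C_\eps$ that depends only on $\Prob$. The argument given there yields a measurable function of $\X$, and the symbolic version in \cite[\S1.10.3]{Bu0} is stated in that way. Proposition~\ref{exone} shows that the dependence on $\X$ cannot be removed, even for the Masur--Veech measure.

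Theorem 2 of \cite{Bu0} is printed with the bound $C(\X,\g_s\X)e^{-as}$, where $C$ is measurable and independent of $f$. If $\Prob$ is not carried by a periodic orbit, then the pair $(\X,\g_s\X)$ determines $s$, and the printed bound holds trivially with $C=2e^{as}$. For a periodic orbit it is false, because some dependence on $f$ is necessary (Proposition~\ref{extwo}). Our bound makes this dependence explicit and has no factor depending on $\g_s\X$. It therefore gives exponential convergence along the whole orbit.

\section{Cochains on a Flat Surface.}

\subsection{Segments, tiles and cochains.}

A \emph{segment} is a compact oriented horizontal or vertical arc with no zeros except possibly at its ends. A \emph{path} is a finite concatenation of segments. A \emph{tile} is a closed embedded rectangle with horizontal and vertical sides and no zeros except possibly at its corners. These notions are the same for all the surfaces $\g_s\X$.

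A \emph{cochain} is a real function $\alpha$ on segments that is additive under subdivision, odd under reversal, and bounded on segments of length at most one. It extends additively to paths. Examples are given by smooth closed forms, and by the increments $du$ of an arbitrary bounded function $u$. Set
\begin{align*}
|\alpha|_s&=\sup\{|\alpha(I)|: I\text{ is a segment of length at most $1$ on }\g_s\X\},\\
D(\alpha)&=\sup\{|\alpha(\partial R)|: R\text{ is a tile}\}.
\end{align*}
Thus $|\alpha|_s$ controls vertical segments of length $e^s$ and horizontal segments of length $e^{-s}$. Subdividing segments gives
\begin{equation}\label{change}
|\alpha|_t\le2e^{|t-s|}|\alpha|_s .
\end{equation}
The \emph{defect} $D(\alpha)$ does not depend on $s$. We call $\alpha$ \emph{closed} if $D(\alpha)=0$.

\begin{lemma}\label{loop}
If $\ell$ is a closed path of $k$ segments inside a tile, then $|\alpha(\ell)|\le kD(\alpha)$.
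\end{lemma}

\begin{proof}
Let $U(p)$ be the value of $\alpha$ on the path that goes from the lower left corner to $p$, first horizontally and then vertically. The difference $\alpha-dU$ vanishes on vertical segments. On a horizontal segment it equals, up to sign, the value of $\alpha$ on the boundary of the subtile beneath that segment. Now sum over $\ell$.
\end{proof}

\subsection{Tilings.}

Every surface has a \emph{tiling}, that is, a finite cover by tiles with disjoint interiors. Indeed, each point has a neighbourhood made of squares with a corner at that point, so finitely many tiles cover $M$. Cut each of them into a grid by prolonging the sides of the others, and keep the cells that do not lie in an earlier tile.

A tiling makes $M$ a cell complex whose vertices are the corners of the tiles. Call this complex, with the directions of its edges marked, the \emph{pattern} of the tiling. The surface is determined by the pattern and the lengths of the edges. These lengths are positive, give equal lengths to opposite sides of each tile, and give total area one. A \emph{compact family} is the set of surfaces obtained from one pattern as the vector of lengths ranges over a compact set. There are countably many patterns, and each has a $\sigma$-compact set of length vectors. So every surface belongs to a compact family, and some compact family has positive $\Prob$-measure.

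\subsection{The main lemma.}\label{mainsec}

In this subsection $s=0$, and we omit it from the norms. We write $\osc u=\sup u-\inf u$.

\begin{lemma}\label{main}
For every compact family $B$ there is a constant $K$ such that the following holds on every $\X\in B$.
\begin{enumerate}
\item If $\eta$ is a harmonic form, then $|\eta|\le K\|\eta\|$.
\item If $\eta$ is harmonic and $u$ is bounded, then $\|\eta\|+\osc u\le K|\eta+du|$.
\item If $\alpha$ is a cochain of finite defect, then there are a harmonic form $\eta$ and a bounded function $u$ such that $|\alpha-\eta-du|\le KD(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All implied constants depend only on $B$. We make three choices in the pattern: a vertex $o$; closed edge paths $z_j$ that form a basis of $H_1(M,\R)$; and, for every open cell, an edge path from $o$ to one of its vertices (the lower left corner in the case of a tile). For $p\in M$, let $\pi_p$ be the edge path chosen for the open cell containing $p$, continued to $p$ by at most two segments inside the closed cell. Each of the paths $z_j$ and $\pi_p$ consists of $O(1)$ segments of length at most one.

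1. By compactness there is $\delta>0$ such that every ball of radius $\delta$ lies in the subdisc $|z|<1/2$ of a conformal chart $|z|<1$; use flat discs, and cones about the zeros. In such a chart $\eta$ has a harmonic primitive whose Dirichlet integral is at most $\|\eta\|^2$. By the mean value property of its gradient, the primitive oscillates by at most $2\|\eta\|$ on the subdisc. Now cut a segment into pieces of length at most $\delta$.

2. Put $\beta=\eta+du$. The Hodge norm depends continuously on the edge lengths, so
$$\|\eta\|=O\big(\max_j|\eta(z_j)|\big)=O\big(\max_j|\beta(z_j)|\big)=O(|\beta|).$$
By the first statement, $|du|=O(|\beta|)$. Hence $u(p)-u(o)=du(\pi_p)=O(|\beta|)$.

3. Let $\eta$ be the harmonic form with periods $\eta(z_j)=\alpha(z_j)$. Put
$$\gamma=\alpha-\eta,\qquad u(p)=\gamma(\pi_p),\qquad D=D(\gamma)=D(\alpha).$$
As a cellular chain, a closed edge path $z$ is a linear combination of the $z_j$ and of boundaries of tiles. Since $\gamma(z_j)=0$, we get $|\gamma(z)|\le C(z)D$, where $C(z)$ depends only on $z$ and the pattern.

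Let $I$ be a segment from $p$ to $q$ inside a tile $R$ of the tiling. Then
$$(\gamma-du)(I)=\gamma(\pi_p\,I\,\pi_q^{-1}).$$
The closed cells of $p$ and $q$ lie in $R$. So the closed path on the right consists of two of the chosen edge paths and of at most five segments in $R$ that join two vertices on $\partial R$. Replace these segments by a simple arc of $\partial R$ with the same ends. By Lemma~\ref{loop}, the value of $\gamma$ changes by at most $10D$. The new closed path is an edge path from a finite list determined by the pattern. Thus $(\gamma-du)(I)=O(D)$.

Finally, any segment of length at most one splits into $O(1)$ segments, each inside a tile. To see this, follow the tiles adjacent to it on its right: it runs across each of them completely, except for the first and the last.
\end{proof}

By the third statement, every closed cochain $\beta$ has the form $\eta+du$. We set $[\beta]=[\eta]$. This class is determined by the values of $\beta$ on closed paths, so it is the same on all the surfaces $\g_s\X$. It vanishes if and only if $\beta=du$ with $u$ bounded.

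\subsection{Estimates along a Teichm\"uller orbit.}

For a set $B\subset\HH$ of positive measure, let
$$r_B(s)=\inf\{r\ge0:\g_{s+r}\X\in B\}.$$
By Birkhoff's theorem, for almost every $\X$ and every $\eps>0$ the interval $[s,s+\eps|s|]$ contains a visit to $B$ once $|s|$ is large. Therefore
\begin{equation}\label{return}
e^{r_B(s)}\lesssim1,\qquad s\in\R .
\end{equation}
Fix a compact family $B$ of positive measure. Let $\eta_s(c)$ be the harmonic representative of the class $c$ on the surface $\g_{s+r_B(s)}\X\in B$. Apply Lemma~\ref{main} on that surface, and return to time $s$ by (\ref{hodge}) and (\ref{change}). This costs a factor of at most $2e^{2r_B(s)}\lesssim 1$, and we obtain the following.

\begin{proposition}\label{orbit}
For almost every $\X$ and all $s\in\R$:
\begin{enumerate}
\item[(A)] $|\eta_s(c)|_s\lesssim\|c\|_s$ for every class $c$;
\item[(B)] $\|[\beta]\|_s\lesssim|\beta|_s$ for closed $\beta$, and $\osc u\lesssim|du|_s$ for bounded $u$;
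\item[(C)] for every cochain $\alpha$ of finite defect there is a closed cochain $\beta_s$ with $|\alpha-\beta_s|_s\lesssim D(\alpha)$.
\end{enumerate}
\end{proposition}

\section{The Approximation Theorem.}

\subsection{Construction of H\"older cocycles.}

Extend a cocycle $\Phi\in\BB^+$ by zero to horizontal segments. The resulting cochain is closed, because a tile becomes admissible when thin strips are removed at its top and bottom. The H\"older property says that $|\Phi|_s$ decays exponentially as $s\to-\infty$. Conversely, a closed cochain with this decay vanishes on horizontal segments, since each of them is short on $\g_s\X$ for very negative $s$. Hence
\begin{equation}\label{bplus}
\BB^+=\{\text{closed cochains }\Phi:\ |\Phi|_s\text{ decays exponentially as }s\to-\infty\}.
\end{equation}

\begin{lemma}\label{cocycles}
For almost every $\X$, the map $\Phi\mapsto[\Phi]$ is an isomorphism of $\BB^+$ onto $E^u$. Its inverse is given on each segment by $\Phi_v=\lim_{n\to-\infty}\eta_n(v)$. For $v\in E(\theta_i)$ we have
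\begin{equation}\label{upper}
|\Phi_v|_s\lesssim e^{\theta_is}\|v\|_0,\qquad s\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in E(\theta_i)$. For $n\in\mathbb Z$ write $\eta_{n-1}(v)-\eta_n(v)=du_n$, where $u_n$ vanishes at a fixed point of $M$. By (B), (A) and (\ref{oseledets}),
$$\sup|u_n|\lesssim|du_n|_n\lesssim e^{\theta_in}\|v\|_0 .$$
The series in
$$\Phi_v=\eta_n(v)+d\sum_{k\le n}u_k$$
therefore converges uniformly, and the right side does not depend on $n$. This cochain is closed, has class $v$, and is the stated limit. Summing the geometric series and using (A) gives (\ref{upper}). By (\ref{bplus}), $\Phi_v\in\BB^+$. Extend the definition linearly to $E^u$.

Now let $\Phi\in\BB^+$. By (B), $\|[\Phi]\|_s$ decays exponentially as $s\to-\infty$, so $[\Phi]\in E^u$ by (\ref{oseledets}). If $[\Phi]=0$, then $\Phi=du$ and $\osc u\lesssim|\Phi|_s$. Letting $s\to-\infty$, we get $\Phi=0$.
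\end{proof}

Exchanging the two directions and reversing time gives the isomorphism $\BB^-\to E^s$. By (B) and (\ref{oseledets}), we also see that
\begin{equation}\label{unique}
\text{if $\Phi\in\BB^+$ and $|\Phi|_s$ grows subexponentially as $s\to+\infty$, then $\Phi=0$.}
\end{equation}

\subsection{Approximation of cochains of finite defect.}

\begin{lemma}\label{approxlemma}
For almost every $\X$ and every cochain $\alpha$ with $|\alpha|_0+D(\alpha)\le1$, there is a unique $v\in E^u$ such that
$$|\alpha-\Phi_v|_s\lesssim1,\qquad s\ge0 .$$
Moreover, $\|v\|_0$ is bounded by a measurable function of $\X$ alone.
\end{lemma}

\begin{proof}
Uniqueness follows from (\ref{unique}). By (\ref{change}), it suffices to treat integers $s=n\ge0$. Put $\beta_0=0$, and for $n\ge1$ take $\beta_n$ from (C). Then $|\alpha-\beta_n|_n\lesssim1$.

\emph{The cohomology class.} Let $c_n=[\beta_n]$ and $b_n=c_{n+1}-c_n$. By (B),
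$$\|b_n\|_n\lesssim|\beta_{n+1}-\beta_n|_n\lesssim1 .$$
By (\ref{oseledets}), the components of $b_n$ satisfy $\|b_{n,\lambda}\|_0\lesssim e^{-\lambda n}$. So the series
\begin{equation}\label{series}
v=\sum_{\lambda>0}\ \sum_{k\ge0}b_{k,\lambda}\in E^u
\end{equation}
converges, with a bound depending only on $\X$. We have
$$
v-c_n=\sum_{\lambda>0}\ \sum_{k\ge n}b_{k,\lambda}-\sum_{\lambda\le0}\ \sum_{0\le k<n}b_{k,\lambda}.
$$
For every term here, (\ref{oseledets}) gives $\|b_{k,\lambda}\|_n\le C_\eps(\X)e^{\eps(n+k)}e^{-|\lambda||n-k|}$. Summing, with $\eps<\theta_l$, we find $\|v-c_n\|_n\lesssim1$.

\emph{The exact part.} Put $\rho_n=\alpha-\beta_n+\eta_n(c_n-v)$. Then $|\rho_n|_n\lesssim1$ by (A). The cochain $\alpha-\Phi_v-\rho_n$ is closed and has class zero, so
$$\alpha-\Phi_v=\rho_n+du_n$$
with $u_n$ bounded. Since $d(u_{n+1}-u_n)=\rho_n-\rho_{n+1}$, estimate (B) gives
$$\osc(u_{n+1}-u_n)\lesssim|\rho_n-\rho_{n+1}|_n\lesssim1 .$$
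By (B) and (\ref{upper}), $\osc u_0$ is bounded in terms of $\X$ alone. Adding these $n+1$ estimates yields $\osc u_n\lesssim1$. Thus $|\alpha-\Phi_v|_n\le|\rho_n|_n+\osc u_n\lesssim1$.
\end{proof}

\subsection{Duality.}

\begin{proof}[Proof of Proposition \ref{char}]
The isomorphisms have been constructed, and it remains to compute the pairing. Cutting the rectangles $R_j$ into grids does not change the sum (\ref{pairing}), so we may assume that they are tiles.

On $R_j$ write $\Phi^-=dF$ and $\Phi^+=dG$, where $F$ depends only on $x$ and $G$ only on $y$. Triangulate $R_j$ by joining its centre to the vertices on its boundary. Let $\tilde F$ and $\tilde G$ be the piecewise linear functions that agree with $F$ and $G$ at the vertices. The forms $d\tilde F$ and $d\tilde G$ match along the edges of the tiling, and define closed piecewise constant forms on $M$ with classes $[\Phi^-]$ and $[\Phi^+]$. The function $\tilde F$ is constant on each vertical side of $R_j$, and $\tilde G$ on each horizontal side. So Stokes' formula gives
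$$\int_{R_j}d\tilde F\wedge d\tilde G=\int_{\partial R_j}\tilde F\,d\tilde G=\Phi^-(I_j)\,\Phi^+(J_j).$$
Summing over $j$ identifies the pairing with the cup product.

The cup product is nondegenerate on $H^1(M,\R)$, and $|\int c\wedge c'|\le\|c\|_s\|c'\|_s$ for all $s$. Hence $E(\lambda)$ and $E(\mu)$ are orthogonal unless $\lambda+\mu=0$, and the pairing between $E^u$ and $E^s$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $\alpha_f(I)=\int_If\,dy$. Then $|\alpha_f|_0\le\sup|f|$. Removing thin strips from the top and bottom of a tile shows that $D(\alpha_f)\le C_f$. Lemma~\ref{approxlemma} therefore gives $\Phi\in\BB^+$ with
\begin{equation}\label{alphaf}
|\alpha_f-\Phi|_s\lesssim\|f\|,\qquad s\ge0 .
\end{equation}
Taking $s=\max(0,\log T)$, we obtain the inequality of the theorem with $\Phi$ in place of $\Phi_f^+$.

It remains to show that $\Phi=\Phi_f^+$. Let $\Phi^-\in\BB^-$ have H\"older exponent $\theta$, and take $\eps<\theta$. Consider a partition into $N$ rectangles with small widths $a_j\le\delta$. Their heights are at most $1/a_j$, because $M$ has area one. By the inequality just proved, the Riemann sum in (\ref{riemann}) differs from $\langle\Phi,\Phi^-\rangle$ by
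$$
\Big|\sum_j(\alpha_f-\Phi)(J_j)\,\Phi^-(I_j)\Big|\le C_\eps\|f\|\sum_j(1+a_j^{-\eps})\,a_j^\theta\le2NC_\eps\|f\|\,\delta^{\theta-\eps}.
$$
So the limit (\ref{riemann}) exists and equals $\langle\Phi,\Phi^-\rangle$, which is (\ref{phif}). Partitions with $N$ bounded and $\delta\to0$ do exist: take the tilings of the surfaces $\g_s\X\in B$ as $s\to+\infty$.
\end{proof}

For these tilings and $\Phi^-=dx$, the Riemann sum differs from $\int f\,d\m$ by at most $NC_f\delta$. Consequently,
\begin{equation}\label{mean}
\int_M[dx]\wedge[\Phi_f^+]=\int_Mf\,d\m .
\end{equation}

\section{The Limit Theorem.}

\subsection{The growth of the variance.}

By (\ref{bplus}), the cochain $\Phi_v$ is the same on all the surfaces $\g_s\X$. Vertical time $\tau$ on $\g_s\X$ is time $\tau e^s$ on $\X$. Hence $\DD(\g_s\X,v)$ is the law of $\Phi_v(p,\tau e^s)/\sigma_v(e^s)$. We need a lower bound for the denominator.

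\begin{lemma}\label{positive}
For almost every $\X$, if $v\in E^u\setminus\R[dy]$ and $T>0$, then $\sigma_v(T)>0$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_v(p,T)=aT$ for almost all $p$, and put $\Psi=\Phi_v-a\,dy\in\BB^+$. For almost every $p$ we have $\Psi(p,kT)=0$ for all integers $k$, and so $|\Psi(p,t)|\le|\Psi|_{\log T}$ for all $t$. By holonomy invariance and continuity, the same bound holds on every vertical segment. Then $\Psi=0$ by (\ref{unique}), and $v=a[dy]$.
\end{proof}

The subspace $E'=\{v\in E^u:\int[dx]\wedge v=0\}$ is invariant and does not contain $[dy]$. We may assume that it is nonzero, since otherwise (\ref{mean}) leaves no function to which Theorem~\ref{limit} applies.

\begin{lemma}\label{variance}
For $v\in E'$ and $s\ge0$ we have $\|v\|_s\lesssim\sigma_v(e^s)$.
\end{lemma}

\begin{proof}
Let $W(\X)$ be the minimum of $\sigma_v(1)$ over the unit sphere of $E'$. This function is measurable, by the limit formula in Lemma~\ref{cocycles}. Along an orbit,
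$$W(\g_s\X)=\min_{0\ne v\in E'}\frac{\sigma_v(e^s)}{\|v\|_s}$$
is positive and continuous in $s$. So for some $\delta>0$ the set
$$B'=\{\X: W(\g_t\X)\ge\delta\text{ for all }t\in[0,1]\}$$
has positive measure. Put $r=r_{B'}(s)$, $k=\lceil e^r\rceil$ and $t=s+\log k$. Then $t\in[s+r,s+r+1]$, so $W(\g_t\X)\ge\delta$. The cocycle identity and the invariance of $\m$ give $\sigma_v(kT)\le k\sigma_v(T)$. Together with (\ref{hodge}), this yields
$$\delta\|v\|_s\le k\delta\|v\|_t\le k\,\sigma_v(ke^s)\le k^2\sigma_v(e^s).$$
Finally, $k^2\lesssim1$ by (\ref{return}).
\end{proof}

\subsection{Proof of Theorem \ref{limit}.}\label{prooflimit}

By (\ref{mean}), the class $[\Phi_f^+]$ lies in $E'$. So do all its Oseledets components, because $[dx]$ is orthogonal to $E(\lambda)$ for $\lambda\ne1$. In particular, $w=w_f\in E'$. Put
$$
\zeta_s(\tau)=\Phi_w(p,\tau e^s),\qquad \sigma=\sd\zeta_s(1),\qquad\sigma'=\sd\xi_s(1).
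$$
Let $A=\sup|\zeta_s|$ and $\Delta=\sup|\xi_s-\zeta_s|$, the suprema being over $p$ and $\tau$. By Lemma~\ref{approxlemma}, every component of $[\Phi_f^+]$ has norm at most $C(\X)\|f\|$. Hence (\ref{upper}), (\ref{alphaf}), Lemma~\ref{variance} and (\ref{oseledets}) give
$$
\Delta\lesssim\|f\|\,e^{\theta_{i+1}s},\qquad A\lesssim\|w\|_0\,e^{\theta_is}\lesssim\sigma .
$$
It follows that
$$
Q:=\frac{2\Delta}{\sigma}\Big(1+\frac A\sigma\Big)\lesssim\frac{\|f\|}{\|w\|_0}\,e^{-(\theta_i-\theta_{i+1})s}.
$$
We have $|\sigma'-\sigma|\le\Delta$, which proves the assertion about standard deviations. If $\Delta\le\sigma/2$, then $\sigma'\geq\sigma/2$, and pointwise
$$
\Big|\frac{\xi_s}{\sigma'}-\frac{\zeta_s}{\sigma}\Big|\le\frac{\Delta}{\sigma'}+\frac{A\Delta}{\sigma\sigma'}\le Q .
$$
For either metric, the distance between the laws of two processes is at most their uniform distance. So $d(\mm[f,s],\DD(\g_s\X,w))\le Q$. If $\Delta>\sigma/2$, then $Q>2$ because $A\ge\sigma$, and the same inequality is trivial. This proves Theorem~\ref{limit}. \qed

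\section{Appendix: The Dependence of the Constants.}

The examples below justify the statements of Section~\ref{constants}. They are not used in the proofs above.

\subsection{Dependence on the surface.}

\begin{proposition}\label{exone}
For the Masur--Veech measure on a component of the stratum $\HH(2,2)$, and for $\eps<1$, every function $C_\eps$ satisfying Theorem~\ref{approx} is essentially unbounded.
\end{proposition}

\begin{proof}
We use a configuration of two homologous cylinders, as in \cite{EMZ}. Let $L\ge1$. Take two square tori $M_0$ and $M_1$ of area $1/4$. Cut each along a horizontal slit of length $1/(4L)$, and identify the two ends of the slit. Take also two horizontal cylinders of circumference $1/(4L)$ and height $L$. Glue the first cylinder to the lower bank of the slit in $M_0$ and the upper bank of the slit in $M_1$, and the second to the other two banks. The resulting surfaces have area one and two cone points of angle $6\pi$. They depend continuously on $L$, so they lie in one component of $\HH(2,2)$.

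On all nearby surfaces the two cylinders persist, with heights close to $L$ and directions close to horizontal. They are bounded by saddle connections of length less than one. On such a surface let $u$ be the continuous function that equals $0$ on $M_0$, equals $L$ on $M_1$, and is affine on each cylinder. It is $2$-Lipschitz. Put $f=\partial u/\partial y$, with $f=0$ on the boundaries of the cylinders.

The difference between the integrals of $f$ along the vertical sides of an admissible rectangle is the alternating sum of the values of $u$ at the corners. If some side has length at most $2$, this sum is at most $8$ in absolute value. Otherwise, trim a strip of width one from each side. The remaining rectangle is at distance at least one from the zeros, so it misses the boundaries of the cylinders. Thus $u$ is affine on it, and its alternating sum vanishes. Moving the corners back changes the sum by at most $8\sqrt2<12$. Hence $\|f\|\le14$, even if immersed rectangles are allowed.

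The ergodic integrals of $f$ are bounded, so $\Phi_f^+=0$ by Theorem~\ref{approx} and (\ref{unique}). But a vertical arc of length at most $2L$ crosses a cylinder, and the integral of $f$ along it has absolute value $L$. Therefore
$$C_\eps(\X)\ge\frac{L}{14(1+(2L)^\eps)}$$
almost everywhere on a nonempty open set. Now let $L\to\infty$.
\end{proof}

\subsection{Dependence on the function.}

\begin{proposition}\label{extwo}
Let $l\ge2$. For almost every $\X$ there is $\kappa>0$ such that
$$\sup_f\,d\big(\mm[f,s],\DD(\g_s\X,w_f)\big)\ge\kappa$$
for all large $s$ outside a countable set. The supremum is over the functions allowed in Theorem~\ref{limit}.
\end{proposition}

\begin{proof}
Choose a smooth function $u$ supported away from the zeros, and $t_0>0$, with $u\circ h^+_{t_0}\ne u$ in $L^2$. Let $f_0=\partial u/\partial y$. Let $f_1$ be the coefficient of $dy$ in a smooth closed form that vanishes near the zeros and represents a nonzero class $v\in E(\theta_2)$.

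For $\delta>0$, the function $f=f_0+\delta f_1$ has zero average, and its ergodic integrals differ from $\delta\Phi_v$ by a bounded amount. So $w_f=\delta v$. As $\delta\to0$, the law $\mm[f,s]$ tends to $\mm[f_0,s]$, provided that $u\circ h^+_{e^s}\ne u$. This excludes only countably many $s$, since the periods of $u$ form a proper closed subgroup of $\R$.

It remains to compare $\mm[f_0,s]$ with $\DD(\g_s\X,v)$. Evaluate both processes at $\tau=t_0e^{-s}$. The first has absolute value at least $|u\circ h^+_{t_0}-u|/\osc u$, a nonzero random variable that does not depend on $s$. The second equals $\Phi_v(p,t_0)/\sigma_v(e^s)$, which tends to zero uniformly by Lemma~\ref{variance}. So the distance between the two laws stays bounded away from zero.
\end{proof}

On a periodic orbit of period $P$, any bound of the form $C(\X,\g_s\X)e^{-as}$ tends to zero along every progression $s_0+nP$. Some such progression avoids the countable exceptional set. Hence a bound of this form cannot be independent of $f$.

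\end{document}
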